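\documentclass[preprint,12pt,authoryear]{elsarticle}
\usepackage{amssymb,amsthm,amsmath,dsfont}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\E{\mathbb{E}}
\renewcommand\P{\mathbb{P}}
\newcommand\1{\mathds{1}}
\renewcommand\H{\mathcal{H}}
\newcommand\D{\mathcal{D}}
\newcommand\T{\mathcal{T}}
\newcommand\nt[2][t]{\|#2\|_{(#1)}}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}

\begin{document}
\begin{frontmatter}
\title{Goldenshluger-Lepski method for all losses at once}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study kernel density estimation when the loss is not fixed in advance. The Goldenshluger-Lepski method compares estimators in a given norm, and both its penalty and its output change with that norm. We show that this dependence can be removed. We construct one estimator whose risk is at most a constant times the risk of the best kernel estimator, simultaneously for all rearrangement invariant norms, and in particular for all $L^p$ norms, $1\le p\le\infty$. For a scalar bandwidth the inequality holds for every density and every sample size. It has no remainder term, and its constant depends only on the kernel and the dimension. For vector bandwidths it holds on classes of bounded densities, and we prove that some restriction is necessary. The estimator is obtained by selecting a bandwidth in each Ky Fan norm, with a Rademacher penalty, and then gluing the selected estimators. The gluing step is a deterministic theorem, valid in any couple of normed spaces. It cannot be replaced by the choice of a single bandwidth.
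\end{abstract}
\end{frontmatter}

\section{Introduction}

An adaptive estimator should not need to be told how smooth its target is. It is usually told, however, how its error will be measured. The method of \citet{GL08,GL11} is a typical example. Given a norm $\|.\|$ and kernel estimators $(\hat f_h)$ of a density $f$, it selects a minimizer of $B(h)+V(h)$, where
$$B(h)=\sup_{\eta}\big[\|\hat f_\eta-K_h*\hat f_\eta\|-V(\eta)\big]_+$$
and $V$ is a penalty. For the quadratic loss and a simplified form of this rule, \citet{LM16} proved that the risk explodes when $V$ is below the size of the stochastic error. On the other hand $V$ enters the risk bound, so it should not exceed the order of the risk. To calibrate the method is to find an observable quantity between these two limits. For the quadratic loss the variance, which is nearly distribution free, is such a quantity. For other losses the right size depends on $f$, and the work has been done one norm at a time.

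Let us recall what is known about the oracle inequality
\begin{equation}\label{goal}
\E\|\tilde f-f\|\le C\inf_h\E\|\hat f_h-f\| .
\end{equation}
In $L^2$, the constant can be close to 1 for bounded densities \citep{Stone,LMR17}. In $L^1$, \citet{DL96,DL97} obtained the asymptotic constant 3 for all densities, with a remainder of order $\sqrt{\log n/n}$. For $2\le p<\infty$, \citet{GL11} proved \eqref{goal} up to a remainder for bounded densities, with a constant that depends on $p$ and on the class of densities when $p>2$. For $1<p<2$ their bound involves a worst case estimate of the stochastic error, and they point out that their argument gives \eqref{goal} only under a tail condition. In $L^\infty$, \citet{Lepski13} bounds the risk by the bias plus a worst case stochastic term; see also \citet{GN10}. In each of these results the estimator is built for one norm. Estimators that serve many losses are known in the minimax framework, starting with wavelet thresholding \citep{DJKP95}, where the guarantee is a worst case rate up to logarithms.

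In this paper we show that one estimator satisfies \eqref{goal} for all these norms together, and for every other rearrangement invariant norm. With a scalar bandwidth, this holds for all densities on $\R^d$ and all $n$, with the infimum taken over all $h>0$ and with $C$ depending only on the kernel and on $d$. We have not found this statement in the literature even for a single $p\in(2,\infty]$. The estimator is not a kernel estimator, and we prove that it cannot be one.

The proof has two parts. The probabilistic part shows that a Rademacher penalty lies between the two limits above in all Ky Fan norms at once. The deterministic part glues the estimators selected in these norms. It shows that, along any real interpolation scale, adaptation to the loss costs only an absolute constant, whatever the statistical model.

Several ideas are borrowed. The selection rule is that of \citet{GL11}. Rademacher penalties come from \citet{Kolt} and \citet{BBL}, and \citet{GN10} used them in Lepski's method. The discretization of quasi-concave functions is a standard tool of real interpolation \citep{Janson,BK}. Our comparison of rearrangements is in the spirit of \citet{JS}, and our lower bound on the risk uses a local form of the universal $n^{-1/2}$ bound of \citet{Devroye88}.

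Section~\ref{sec:frame} sets the framework and gives the property of the penalty. Section~\ref{sec:main} contains the gluing theorem and the main theorem. Section~\ref{sec:cons} gives an application and two impossibility results. A discussion follows, and the proofs are in Section~\ref{sec:proofs}.

\section{Kernel density estimation framework and choice of the penalty}\label{sec:frame}

Let $X_1,\dots,X_n$ be i.i.d.\ in $\R^d$, with law $P$ and density $f$. For $h\in(0,\infty)^d$ put $|h|=\prod_i h_i$, $K_h(x)=K(x/h)/|h|$ and
$$\hat f_h=\frac1n\sum_{i=1}^nK_h(\cdot-X_i),\qquad f_h=K_h*f,\qquad \xi_h=\hat f_h-f_h .$$
Operations on vectors are coordinatewise. A box is a product of bounded intervals. We assume:
\begin{description}
\item[(K)] $\int K=1$, and $K=\int\1_B\,d\Lambda(B)$ a.e.\ for a finite signed measure $\Lambda$ on the set of boxes whose sides are at most 1.
\end{description}
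In dimension 1 this holds for every integrable kernel of bounded variation: cut $K$ along the unit intervals and note that the variations of the pieces are summable. It also holds for products of such kernels. The usual kernels of any order, including the Gaussian one, are thus allowed. We put $\kappa=3^d\|\Lambda\|\ge1$.

We consider two settings.
\begin{description}
\item[(S)] \emph{Scalar bandwidths.} $\H_0=\{(h,\dots,h):h>0\}$, and $f$ is arbitrary.
\item[(V)] \emph{Vector bandwidths.} $\H_0=(0,1]^d$, $\|f\|_\infty\le L$, and some dyadic cube of side 1 has probability at least $1/L$.
\end{description}
Every bounded density satisfies (V) for some $L$. We fix a moment order $q\ge1$. Unless otherwise stated, $c$ and $C$ are positive constants that depend only on $K,d,q$, and on $L$ in setting (V).

Let $u^*$ be the decreasing rearrangement of $|u|$. The Ky Fan norms are, for $t>0$,
$$\nt u=\sup_{|A|\le t}\int_A|u|=\int_0^tu^*=\inf_{u=u_0+u_1}\big(\|u_0\|_1+t\|u_1\|_\infty\big).$$
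A norm is \emph{rearrangement invariant} if it has the form $\|u\|=\sup_{\varpi}\int_0^\infty u^*\varpi$, the supremum being over some set of nonnegative nonincreasing functions. This covers all rearrangement invariant Banach function norms, such as the $L^p$, Orlicz and Lorentz norms \citep[Chapter~2]{BS}. A function $\omega\ge0$ is \emph{quasi-concave} if $\omega(t)$ is nondecreasing and $\omega(t)/t$ is nonincreasing. Both $t\mapsto\nt u$ and the risk
$$R_h(t)=\E\nt{\hat f_h-f}$$
are quasi-concave.

Let $\D_h$ be the grid of dyadic boxes whose $i$-th side lies in $(h_i/2,h_i]$, and let $Q_h(x)$ be the box of $\D_h$ that contains $x$. With independent Rademacher signs $\varepsilon_i$, the penalty is
$$V_t(h)=aW_t(h),\qquad W_t(h)=\E_\varepsilon\Big\|\frac1n\sum_{i=1}^n\varepsilon_i\frac{\1_{Q_h(X_i)}}{|Q_h(X_i)|}\Big\|_{(t)} .$$
It is a function of the bin counts, and $a$ is the only tuning parameter.

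Let $\H$ consist of the rational points of $\H_0$ and of a point $\infty$, for which $K_\infty=0$, $\hat f_\infty=0$ and $V_t(\infty)=0$. For $t\in2^\Z$ we set
$$B_t(h)=\sup_{\eta\in\H}\big[\nt{\hat f_\eta-K_h*\hat f_\eta}-V_t(\eta)\big]_+ .$$
We let $\hat h_t$ be the first point, in a fixed enumeration of $\H$, such that
\begin{equation}\label{select}
B_t(\hat h_t)+V_t(\hat h_t)\le2\inf_{h\in\H}\{B_t(h)+V_t(h)\},
\end{equation}
and we write $g_t=\hat f_{\hat h_t}$. Such a point exists (Section~\ref{pf:main}).

The next result says that the penalty is never much larger than the risk, and that it dominates the stochastic error at all bandwidths, up to the risk at any one of them.

\begin{prop}\label{prop:pen}
Assume (K), and (S) or (V). There are constants $C_0$ and $C$ such that, for all $n$, $f$ and $h\in\H_0$, some random variable $\Theta$ with $\E\Theta^q\le C$ satisfies almost surely, for all $t>0$ and $\eta\in\H_0$,
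$$W_t(h)\le\Theta R_h(t),\qquad \nt{\xi_\eta}\le C_0W_t(\eta)+\Theta R_h(t).$$
\end{prop}

\section{One estimator for all losses}\label{sec:main}

We now have one estimator $g_t$ for each norm. If we knew their errors, we could take any function lying in the corresponding balls. The errors are unknown, but the following theorem shows that the mutual distances are enough.

In this theorem $E_0,E_1$ are normed spaces contained in a common vector space, and $\nt u=\inf_{u=u_0+u_1}(\|u_0\|_{E_0}+t\|u_1\|_{E_1})$ is Peetre's $K$-functional.

\begin{thm}\label{thm:glue}
Let $\T$ be a finite set of consecutive powers of 2, and let $(g_t)_{t\in\T}$ be any elements of $E_0+E_1$. Put
\begin{equation}\label{rho}
\rho(t)=\sup_{s,u\in\T}\min(1,t/u)\min(1,u/s)\nt[s]{g_s-g_u}.
\end{equation}
There exists $g$ such that
\begin{equation}\label{feas}
\nt{g-g_t}\le84\rho(t)\qquad\text{for all }t\in\T .
\end{equation}
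For any such $g$, any $f$ and any quasi-concave $\omega$,
$$\big(\forall t\in\T\quad\nt{g_t-f}\le\omega(t)\big)\ \Longrightarrow\ \big(\forall t\in\T\quad\nt{g-f}\le169\,\omega(t)\big).$$
The same holds for $\T=2^\Z$ if $(E_0,E_1)=(L^1,L^\infty)$ and $(g_t)$ is bounded in $L^1$.
\end{thm}

The point is that $g$ depends neither on $f$ nor on $\omega$. Our estimator $\tilde f$ is any measurable solution of the convex constraints \eqref{feas}, with $\T=2^\Z$ and the estimators $g_t$ of Section~\ref{sec:frame}.

\begin{thm}\label{thm:main}
Assume (K), and (S) or (V). There is a constant $a_0$ such that, if $a\ge a_0$, then for all $n\ge1$, all $f$ and all $h\in\H_0$,
\begin{equation}\label{major}
\E\sup_{t>0}\left(\frac{\nt{\tilde f-f}}{R_h(t)}\right)^q\le C^q .
\end{equation}
Consequently, for every rearrangement invariant norm,
\begin{equation}\label{oracle}
\big(\E\|\tilde f-f\|^q\big)^{1/q}\le C\inf_{h\in\H_0}\E\|\hat f_h-f\| .
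\end{equation}
The constant $a_0$ depends only on $K,d,q$, and on $L$ in setting (V). The constant $C$ depends only on these quantities and on $a$.
\end{thm}

The bandwidth that is best in \eqref{oracle} changes with the norm, but $\tilde f$ does not. In setting (S) the density may be unbounded or heavy tailed, and no range of bandwidths has to be specified.

\section{An application and two limits}\label{sec:cons}

Theorem~\ref{thm:main} is stronger than the collection of its $L^p$ cases, because each level $t$ may use its own bandwidth. We illustrate this on rates of convergence.

\begin{cor}\label{cor:rates}
In setting (S), let $a\ge a_0$, $s>0$ and $\pi\in[1,\infty]$. Assume that $\|f\|_\infty\le L$ and $\|f_h-f\|_\pi\le Lh^s$ for all $h>0$. Put $p_-=(2s+d)/(s+d/\pi)$ and $p_+=\pi(2s+d)/d$. Then
$$\big(\E\|\tilde f-f\|_p^q\big)^{1/q}\le C\begin{cases}n^{-s/(2s+d)}&\text{if }p_-<p<p_+,\\ n^{-s(1-1/p)/(s+d-d/\pi)}&\text{if }1<p<p_-,\end{cases}$$
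where $C$ also depends on $a,s,\pi,p,L$.
\end{cor}

The assumptions hold on bounded isotropic Nikol'skii balls when the kernel has a sufficiently high order. These rates are those of the minimax lower bounds of \citet{GL14} in the dense and tail zones. Their upper bounds, obtained by pointwise selection, contain logarithmic factors. When $\pi<p$, linear estimators are in general slower by a power of $n$ \citep{DJKP96}. Here the spatial adaptation comes from global bandwidths alone.

The next result shows that the gluing step is needed, and that setting (V) cannot be extended to all densities.

\begin{prop}\label{prop:neg}
Assume (K). In the following statements the suprema are over all bounded densities.

(a) For any data-driven scalar bandwidth $\hat h$,
$$\sup_f\max_{p\in\{1,\infty\}}\frac{\E\|\hat f_{\hat h}-f\|_p}{\inf_{h>0}\E\|\hat f_h-f\|_p}\longrightarrow\infty\quad\text{as }n\to\infty .$$

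(b) If $d\ge2$, then for any estimator $\check f$,
$$\sup_f\frac{\E\|\check f-f\|_\infty}{\inf_{h\in(0,1]^d}\E\|\hat f_h-f\|_\infty}\longrightarrow\infty\quad\text{as }n\to\infty .$$
\end{prop}

\section{Discussion}

Up to constants, the calibration problem has the same answer for all rearrangement invariant losses: one penalty and one value of $a$ suffice. Our constants are large. For the $L^1$ or $L^2$ loss taken alone, the results quoted in the introduction have much better ones. We have not identified the critical value of $a$, which would be the analogue of the minimal penalty of \citet{LM16}. We have not studied the numerical behavior of $\tilde f$ either.

Theorem~\ref{thm:glue} uses neither the statistical model nor the linearity of the estimators. In any problem where the error can be controlled in all the norms $\nt\cdot$ of a couple by a quasi-concave bound, it produces a single estimator with the same bound. We do not know whether a similar result holds for scales generated by three or more spaces.

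\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:glue}}

Assume that $\nt{g_t-f}\le\omega(t)$ on $\T$. By quasi-concavity,
$$\min(1,u/s)\nt[s]{g_s-g_u}\le\min(1,u/s)\omega(s)+\nt[u]{g_u-f}\le2\omega(u).$$
Hence $\rho\le2\omega$, and the implication follows from \eqref{feas}.

It remains to construct $g$. We use only that $\rho$ is quasi-concave and that, for $s\le t$ in $\T$,
\begin{equation}\label{rho2}
\nt[s]{g_s-g_t}\le\rho(t),\qquad\nt{g_s-g_t}\le(t/s)\rho(s).
\end{equation}
If $\rho=0$, any $g_t$ works, so we assume $\rho>0$. Let $t_0=\min\T$. Given $t_i<\max\T$, let $t_{i+1}$ be the smallest $t>t_i$ in $\T$ such that
$$\rho(t)\ge2\rho(t_i)\quad\text{and}\quad\rho(t)/t\le\rho(t_i)/(2t_i),$$
or $\max\T$ if there is none. We stop at $t_M=\max\T$. One of the two inequalities fails at $t_{i+1}/2$. So each $i<M$ satisfies one of
$$\text{(I)}\quad\rho(t_{i+1})\le4\rho(t_i),\qquad\qquad\text{(II)}\quad\rho(t_i)/t_i\le4\rho(t_{i+1})/t_{i+1}.$$
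We apply to the pair $(t_i,t_{i+1})$ the first inequality of \eqref{rho2} in case (I), and the second in case (II). In both cases we get $g_{t_{i+1}}-g_{t_i}=x_i+y_i$ with
$$\|x_i\|_{E_0}\le5\rho(t_{i+1}),\qquad\|y_i\|_{E_1}\le5\rho(t_i)/t_i .$$
Put $g=g_{t_0}+\sum_{i<M}y_i$. Then $g-g_{t_m}=\sum_{i\ge m}y_i-\sum_{i<m}x_i$. Except possibly at the last step, $\rho(t_i)$ at least doubles and $\rho(t_i)/t_i$ is at least halved. Summing the geometric series gives $\nt[t_m]{g-g_{t_m}}\le20\rho(t_m)$ for all $m$.

Now let $t_i\le t\le t_{i+1}$. In case (I),
$$\nt{g-g_t}\le\nt[t_{i+1}]{g-g_{t_{i+1}}}+\nt{g_t-g_{t_{i+1}}}\le21\rho(t_{i+1})\le84\rho(t).$$
In case (II),
$$\nt{g-g_t}\le\frac t{t_i}\nt[t_i]{g-g_{t_i}}+\nt{g_{t_i}-g_t}\le21\frac t{t_i}\rho(t_i)\le84\rho(t).$$

Finally let $\T=2^\Z$, with $(g_t)$ bounded in $L^1$. Then $\rho$ is bounded. The above construction, with this $\rho$, gives $g^{(l)}$ satisfying \eqref{feas} for $2^{-l}\le t\le2^l$. This sequence is bounded for $\nt[1]\cdot$, hence in $L^1(e^{-|x|}dx)$. By the theorem of \citet{Komlos}, the Ces\`aro means of a subsequence converge a.e. By convexity and Fatou's lemma, the limit satisfies \eqref{feas} for all $t$. It belongs to $L^1$ because $\rho$ is bounded. \hfill$\blacksquare$

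\subsection{Proof of Theorem~\ref{thm:main}}\label{pf:main}

We first check that $\tilde f$ is well defined. Only the case where the infimum in \eqref{select} is zero needs an argument. We have $W_t(h)\ge n^{-1}\min(1,t/|h|)$ by \eqref{occ} below, so $|h|\to\infty$ along a minimizing sequence. Then $\nt{K_h*\hat f_\eta}\to0$ for each $\eta$. Hence $B_t(\infty)=0$, and $\infty$ satisfies \eqref{select}. Next, the constraints \eqref{feas} define a Borel subset of $(\R^d)^n\times L^1$ with nonempty sections. The Jankov--von Neumann theorem gives a universally measurable solution.

Take $a_0=(1+\|K\|_1)C_0$, and fix $h\in\H\setminus\{\infty\}$. Since $K_h*\hat f_{\hat h_t}=K_{\hat h_t}*\hat f_h$,
$$\nt{g_t-\hat f_h}\le B_t(h)+V_t(\hat h_t)+B_t(\hat h_t)+V_t(h)\le3\{B_t(h)+V_t(h)\}.$$
Moreover $\hat f_\eta-K_h*\hat f_\eta=\xi_\eta-K_h*\xi_\eta-K_\eta*(f_h-f)$. Convolution by $K_\eta$ has norm at most $\|K\|_1$ for $\nt\cdot$, and $\nt{f_h-f}\le R_h(t)$ by Jensen's inequality. Proposition~\ref{prop:pen} therefore gives
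$$B_t(h)\le\|K\|_1R_h(t)+(1+\|K\|_1)\Theta R_h(t).$$
It also gives $V_t(h)\le a\Theta R_h(t)$ and $\nt{\hat f_h-f}\le C(1+\Theta)R_h(t)$. Thus $\nt{g_t-f}\le\omega(t)$ for all $t\in2^\Z$, where $\omega=C(1+\Theta)R_h$ is quasi-concave.

By Theorem~\ref{thm:glue}, $\nt{\tilde f-f}\le169\,\omega(t)$ on $2^\Z$, and so $\nt{\tilde f-f}\le338\,\omega(t)$ for all $t>0$. This proves \eqref{major} for rational $h$. Since $|R_h(t)-R_{h'}(t)|\le\|K_h-K_{h'}\|_1$, Fatou's lemma extends it to $\H_0$.

Let $\Gamma$ be the supremum of the ratios in \eqref{major}. Then $\int_0^t(\tilde f-f)^*\le\Gamma\int_0^t\E(\hat f_h-f)^*$ for all $t$. By Hardy's lemma \citep[Chapter~2]{BS}, $\int(\tilde f-f)^*\varpi\le\Gamma\,\E\int(\hat f_h-f)^*\varpi$ for every nonincreasing $\varpi\ge0$. Hence $\|\tilde f-f\|\le\Gamma\,\E\|\hat f_h-f\|$, which gives \eqref{oracle}. \hfill$\blacksquare$

\subsection{Notation and three lemmas}

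From now on we assume, without loss of generality, that $q\ge2$ is an integer. Let $N=\sum_i\delta_{X_i}$ and $\mu=nP$. For a dyadic grid $\D$ whose boxes have volume $v$, and for $Q\in\D$, put
$$N_Q=N(Q),\quad\mu_Q=\mu(Q),\quad S_Q=\sum_{X_i\in Q}\varepsilon_i,\quad Z_Q=\sup_{\text{boxes }B\subset Q}|(N-\mu)(B)| .$$
For a sequence $y=(y_Q)$ let $[y]=\sum_Qy_Q\1_Q/v$. With $k=t/v$,
\begin{equation}\label{layer}
\nt{[y]}=\int_0^\infty\min\big(k,\#\{Q:|y_Q|>x\}\big)dx\le\min(1,k)\sum_Q|y_Q| .
\end{equation}
Put $w(t)=\E_\varepsilon\nt{[S]}$, so that $w(t)=nW_t(h)$ when $\D=\D_h$. Averaging over the boxes of a grid is a contraction for $\nt\cdot$, so $w$ increases when the grid is refined. If $O\ge1$ is the number of occupied boxes, Jensen's inequality gives
\begin{equation}\label{occ}
w(t)\ge\nt{[\1_{N_Q\ge1}]}=\min(k,O).
\end{equation}

Besides symmetrization, the contraction principle and Khintchine's inequality, we use four known facts.
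\begin{description}
\item[(F1)] If $\chi$ is nondecreasing with values in $[0,1]$ and $\chi(0)=0$, then $\Gamma=\sum_Q\chi(N_Q)$ satisfies $\P(\Gamma\le\E\Gamma/2)\le e^{-\E\Gamma/8}$. This follows from negative association \citep{DR}.
\item[(F2)] For any points $x_1,\dots,x_l$, $\E\sup_B|\sum_i\varepsilon_i\1_B(x_i)|\le C\sqrt l$, since boxes form a VC class \citep[Chapter~13]{BLM}.
\item[(F3)] $\P(|\varepsilon_1+\dots+\varepsilon_l|>cu)\ge ce^{-u^2/l}$ for $1\le u\le l$ \citep{MS}.
\item[(F4)] If $Y=\E_\varepsilon\sup_\phi\sum_i\varepsilon_i\phi(X_i)$ for a symmetric class of functions bounded by 1, then $Y$ is self-bounding, and so $\E e^Y\le e^{2\E Y}$ \citep[Chapters~3 and~6]{BLM}.
\end{description}

\begin{lemma}\label{lem:disc}
If the sides of the boxes of $\D$ are coordinatewise at most $\eta$, then $n\nt{\xi_\eta}\le\kappa\nt{[Z]}$.
\end{lemma}

\begin{proof}
By (K), $n\xi_\eta(x)=|\eta|^{-1}\int(N-\mu)(x-\eta B)\,d\Lambda(B)$. The norm of each integrand is unchanged if we translate $B$, so we may assume $B\subset[0,1]^d$. The boxes of $\D$ that meet $x-\eta B$ then lie in $x+\prod_i[-2\eta_i,\eta_i]$. Hence $|(N-\mu)(x-\eta B)|$ is at most the integral of $[Z]$ over this set, whose volume is $3^d|\eta|$.
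\end{proof}

The second lemma proves the first half of Proposition~\ref{prop:pen}. It needs no assumption on $f$ or $h$.

\begin{lemma}\label{lem:low}
We have $\E W_t(h)\le CR_h(t)$ and $\E\sup_t\big(W_t(h)/\E W_t(h)\big)^q\le C$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{param}
\nt{f_h}\le C\sqrt n\,R_h(t).
\end{equation}
By a change of variables we may take $h=(1,\dots,1)$. Choose $\delta>0$ so that balls of radius $\delta$ have volume at most $\min(1,1/(4\|K\|_\infty))$.

Suppose that such a ball has probability more than $1/2$. Then $|f_h-f|$ has integral at least $1/4$ on it, so $R_h(t)\ge\min(1,t)/4$. Since $\nt{f_h}\le C\min(1,t)$, \eqref{param} holds.

Suppose now that no such ball exists. Let $X,X'$ be independent with law $P$, and let $\psi(x)=\E|K(x-X)-K(x-X')|$. Symmetrization and Khintchine's inequality give $\psi(x)\le C\sqrt n\,\E|\xi_h(x)|$. As $\E\nt{\xi_h}\le2R_h(t)$, we get $\nt\psi\le C\sqrt n\,R_h(t)$. Put $\gamma(x)=e^{-|x|}$ and
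$$\theta(y)=\int\gamma(z)|K(z)-K(z-y)|\,dz .$$
This function is continuous. It is positive for $y\ne0$, because $K$ is not periodic, and it has a positive limit at infinity. So $\theta(y)\ge c$ for $|y|\ge\delta$. Using $\gamma(x-z)\ge\gamma(x-X)\gamma(z-X)$, we obtain
$$\gamma*\psi(x)\ge\E\big[\gamma(x-X)\theta(X'-X)\big]\ge(c/2)\,\gamma*f(x).$$
Translating the boxes in (K) as in Lemma~\ref{lem:disc}, we have $\nt{f_h}\le C\nt{\gamma*f}$. Hence $\nt{f_h}\le C\nt\psi$, and \eqref{param} follows.

Return to a general $h$. Let $z$ be a Lebesgue point of $K$ with $K(z)>0$. There is $\delta'\in(0,1]$ such that the mean of $K$ is at least $K(z)/2$ on every box that contains $z$ and has sides in $(\delta'/2,\delta']$. Put $\zeta(x)=\sum_i\varepsilon_iK_h(x+hz-X_i)$. By symmetrization and \eqref{param},
$$\E\nt\zeta\le2n\E\nt{\xi_h}+\sqrt n\nt{f_h}\le CnR_h(t).$$
For $Q\in\D_{\delta'h}$ write $\int_Q\zeta=\sum_i\varepsilon_ic_{Q,i}$. Then $c_{Q,i}\ge c$ when $X_i\in Q$, and $\nt\zeta\ge\nt{[\sum_i\varepsilon_ic_{Q,i}]}$.

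Let $(\varepsilon'_Q)$ be new independent signs. For each $Q$, multiply by $\varepsilon'_Q$ the coordinate $Q$ of this sequence, and also the signs $\varepsilon_i$ of the points of $Q$. This does not change the law of the last norm. Averaging over $\varepsilon'$ removes from the coordinate $Q$ all terms with $X_i\notin Q$. Jensen's inequality and the contraction principle now give
$$\E_\varepsilon\nt\zeta\ge cnW_t(\delta'h)\ge cnW_t(h).$$
This proves the first claim.

For the second claim put $Y_k=nW_{kv}(h)$, where $v$ is the volume of the boxes of $\D_h$. It is linear in $k\le1$, nondecreasing, continuous, and constant for $k\ge n$. Also $Y_1\ge1$. Each $Y_k$ has the form in (F4), with the functions $\phi$ that are constant on boxes and satisfy $|\phi_Q|\le1$ and $\sum|\phi_Q|\le k$. For $l\ge0$, let $k_l$ be the largest $k\in[1,n]$ with $\E Y_k\in[2^l,2^{l+1}]$, if there is one. Then
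$$\sup_kY_k/\E Y_k\le\sup_l2^{-l}Y_{k_l},\qquad\P(Y_{k_l}>2^lx)\le e^{-2^l(x-4)} .$$
A union bound concludes.
\end{proof}

The third lemma is the main probabilistic step. It says that the penalty dominates the noise up to a mass $Y$ placed on a single box, and that $Y$ is small when many boxes are almost as heavy as the heaviest one.

\begin{lemma}\label{lem:exc}
Let $\D$ be a dyadic grid with boxes of volume $v$, let $U$ be a Borel set, and let $\alpha>0$ satisfy $\mu(Q\setminus U)\le\alpha$ for all $Q$. For $A\ge1$ put
$$m_*=\#\{Q:\mu_Q\ge\alpha/A\},\qquad Z'_Q=\sup_{B\subset Q}|(N-\mu)(B\setminus U)| .$$
There is a random variable $Y\ge0$ such that, almost surely, for all $t>0$,
$$\nt{[Z']}\le Cw(t)+C\nt{[\mu_Q\wedge1]}+Y\min(1,t/v),$$
and
$$(\E Y^q)^{1/q}\le C\,\frac{\min(\alpha^2,\sqrt\alpha)}{(1+m_*)^2}.$$
Here $C$ depends only on $d,q,A$.
\end{lemma}

\begin{proof}
All terms are linear in $t\le v$, so we assume $k=t/v\ge1$. In this proof $u$ runs over the powers of 2 in $[1,n]$. Put
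$$I(x,u)=u\log(1+u/x),\qquad\chi_u(l)=e^{-u^2/l}\1_{l\ge u},\qquad\Gamma(u)=\sum_Q\chi_u(N_Q).$$
The function $I$ decreases in $x$. For $D\ge1$ we have $I(x,Du)\ge DI(x,u)$ and $I(x/D,u)\le DI(x,u)$.

\emph{Step 1: a lower bound for the penalty.} If $T$ is a sum of independent Bernoulli variables, then $\E\min(k,T)\ge k(1-\E e^{-T/k})\ge c\min(k,\E T)$. Given the sample, the $S_Q$ are independent. We apply this bound in \eqref{layer} for $x\in(cu/2,cu]$ and use (F3). This gives
\begin{equation}\label{wlow}
\sum_uu\min(k,\Gamma(u))\le Cw(t).
\end{equation}

\emph{Step 2: a lower bound for $\E\chi_u(N_Q)$.} Let $x=\mu_Q$. If $u\le x/2$, then $\P(N_Q\ge x/2)\ge c$. On this event $\chi_u(N_Q)\ge e^{-2u^2/x}$, and $u^2/x\le2I(x,u)$. If $u>x/2$, we split the sample into $u$ groups of $\lfloor n/u\rfloor$ points and ask each group to hit $Q$. This gives $\P(N_Q\ge u)\ge(x/4u)^u$, and on this event $\chi_u(N_Q)\ge e^{-u}$. In both cases, with absolute constants,
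\begin{equation}\label{chilow}
\E\chi_u(N_Q)\ge c_1e^{-C_1I(\mu_Q,u)} .
\end{equation}

\emph{Step 3: joint tails of $Z'$.} Let $F$ be a finite set of boxes, $x_Q=\mu(Q\setminus U)$ and $\lambda_Q\ge0$. By symmetrization,
$$\E\exp\sum_F\lambda_QZ'_Q\le\E\exp\sum_F2\lambda_QT_Q,\qquad T_Q=\sup_{B\subset Q}\Big|\sum_{X_i\in B\setminus U}\varepsilon_i\Big| .$$
Given the sample, the $T_Q$ are independent and $T_Q\le N(Q\setminus U)$. Together with (F2) and the bounded differences inequality, this yields
$$\E_\varepsilon e^{2\lambda_QT_Q}\le Ce^{\theta_QN(Q\setminus U)},\qquad\theta_Q=\min(4\lambda_Q^2,2\lambda_Q).$$
The multinomial generating function gives $\E\exp\sum_F\theta_QN(Q\setminus U)\le\exp\sum_Fx_Q(e^{\theta_Q}-1)$. For $z>0$ take $\lambda_Q=\frac1{16}\log(1+z/x_Q)$, so that
$$x_Q(e^{\theta_Q}-1)\le4x_Q\lambda_Q^2e^{2\lambda_Q}\le\lambda_Qz/2 .$$
Boxes with $x_Q=0$ have $Z'_Q=0$ and can be ignored. We obtain
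\begin{equation}\label{joint}
\P(Z'_Q>z\ \text{for all }Q\in F)\le\prod_FCe^{-I(x_Q,z)/32}.
\end{equation}

\emph{Step 4: counting exceedances.} Let $A_1=4q(1+C_1A)$ and $D=32(C_1+A_1)$. Fix $u$ and write
$$M=M(u)=\#\{Q:Z'_Q>Du\},\quad G=\E\Gamma(u),\quad I=I(\alpha,u),\quad\epsilon=e^{-A_1I}.$$
Since $x_Q\le\mu_Q\wedge\alpha$, we have $I(x_Q,Du)/32\ge C_1I(\mu_Q,u)+A_1I$. By \eqref{chilow} and \eqref{joint}, there is $C_2\ge1$ such that
$$\E\binom Ml\le\frac{(C_2\epsilon G)^l}{l!}\qquad\text{for all }l\ge1 .$$
Put $J=2e^2C_2$. For $l>JG/2$ this gives $\P(M\ge l)\le\epsilon e^{-l}$. Hence $\E M^q\1_{M>JG/2}\le C\epsilon e^{-G}$. The same bound gives $\E M^{2q}\le C\epsilon(1+G)^{2q}$. By (F1) and the Cauchy--Schwarz inequality, $\E M^q\1_{\Gamma(u)<G/2}\le C\sqrt\epsilon\,e^{-G/32}$. Therefore
$$\E M^q\1_{M>J\Gamma(u)}\le C\sqrt\epsilon\,e^{-G/32}\le C\sqrt\epsilon\,(1+G)^{-2q}.$$
By \eqref{chilow}, $1+G\ge c(1+m_*)e^{-C_1AI}$. With our choice of $A_1$,
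\begin{equation}\label{Mq}
\big(\E M^q\1_{M>J\Gamma(u)}\big)^{1/q}\le C(1+m_*)^{-2}e^{-2I(\alpha,u)} .
\end{equation}

\emph{Step 5: conclusion.} We have $Z'_Q\le n$, and $Z'_Q\le\mu_Q$ when $N_Q=0$. Thus
$$Z'_Q\le D\1_{N_Q\ge1}+D(\mu_Q\wedge1)+2D\sum_uu\1_{Z'_Q>Du}.$$
The first term is controlled by \eqref{occ}. The last one contributes at most $2D\sum_uu\min(k,M(u))$. By \eqref{wlow} this is at most $Cw(t)+Y$, where
$$Y=2D\sum_uuM(u)\1_{M(u)>J\Gamma(u)} .$$
By \eqref{Mq} and Minkowski's inequality, it remains to check that $\sum_uue^{-2I(\alpha,u)}\le C\min(\alpha^2,\sqrt\alpha)$. For $\alpha\le1$, use $e^{-2I}\le\alpha^2u^{-2u}$. For $\alpha>1$, use $2I\ge u^2/\alpha$ when $u\le\alpha$, and $I\ge u\log2$ when $u>\alpha$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:pen}}

The first inequality is Lemma~\ref{lem:low}. In setting (S), a dilation by a power of 2 lets us assume $1\le h<2$. In both settings, $\D_h$ then refines, or equals, the grid of unit cubes. Put $r=nR_h$, and let $\nu$ be the largest $\mu$-mass of a unit dyadic cube.

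On the unit grid, Khintchine's inequality gives $w(t)\ge\min(1,t)\max(1,\sqrt{N_Q/2})$ for every $Q$. Also $\E\sqrt{N_Q}\ge c\sqrt{\mu_Q}$ when $\mu_Q\ge1$. So Lemma~\ref{lem:low} implies
\begin{equation}\label{rlow}
r(t)\ge c(1+\sqrt\nu)\min(1,t).
\end{equation}
We shall also use that $\min(1,t/v)\le r(t)/r(v)$, by quasi-concavity.

By Lemma~\ref{lem:disc}, it suffices to prove that
\begin{equation}\label{target}
\nt{[Z]}\le Cw(t)+\Theta r(t)\qquad\text{for all }t>0,
\end{equation}
with one $\Theta$ for all the grids $\D_\eta$, $\eta\in\H_0$, whose sides are at most 1. Indeed the other bandwidths occur only in setting (S). For them we apply Lemma~\ref{lem:disc} to the unit grid $\D_h$ and use the first inequality.

For such a grid put $m=1/v$ and $H=\sum_Q\mu_Q\wedge1$, so that $1\le H\le n$. Both $H$ and $O$ increase under refinement, and $\E O\ge H/2$. By (F1) and \eqref{occ},
\begin{equation}\label{sparse}
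\P(O<H/4)\le e^{-H/16},\qquad\nt{[\mu_Q\wedge1]}\le\min(k,H)\le\max(1,H/O)\,w(t).
\end{equation}

\medskip\noindent\textbf{Setting (S).} We index by $j\ge0$ the quantities attached to the grid of side $2^{-j}$, for which $m=2^{jd}$. Let $\varphi=nf$ and $\beta=n|f_h-f|$, so that $\nt\beta\le r(t)$. By (K), $n|f_h|\le\kappa\nu$. Hence
\begin{equation}\label{bias}
\varphi\le\beta+\kappa\nu,\qquad\text{and}\qquad\varphi\le2\beta\ \text{ on }\{\varphi>2\kappa\nu\}.
\end{equation}
Put
$$\lambda_j=\max(\varphi^*(v_j),2\kappa\nu),\qquad U_j=\{\varphi>\lambda_j\},\qquad\alpha_j=v_j\lambda_j .$$
The sets $U_j$ decrease and $|U_j|\le v_j$. By \eqref{bias}, $\mu(U_j)\le2r(v_j)$. We apply Lemma~\ref{lem:exc} with $U_j$, $\alpha_j$ and $A=8\kappa$. Since $Z_Q\le Z'_Q+(N+\mu)(Q\cap U_j)$,
$$\nt{[Z]}\le Cw_j(t)+\big\{(N+\mu)(U_j)+Y_j\big\}\min(1,t/v_j)+C\nt{[\mu_Q\wedge1]} .$$
Three terms remain to be bounded, uniformly in $j$.

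\emph{The mass of $U_j$.} For $l\in\Z$, let $N_l$ be the number of observations in the largest $U_j$ with $2^{l-1}<\mu(U_j)\le2^l$, and $N_l=0$ if there is no such set. Put $\Theta_1=\sup_l2^{-l}(N_l-q-2^l)_+$. The $q$-th moment of the term of index $l$ is at most $C2^l$ for $l<0$, because $\P(N_l\ge i)\le2^{li}/i!$. It is at most $C2^{-lq/2}$ for $l\ge0$, by the bound on binomial central moments. So $\E\Theta_1^q\le C$, and
$$(N+\mu)(U_j)\le q+C(1+\Theta_1)r(v_j).$$
The constant $q$ is absorbed by $w_j(t)\ge\min(1,t/v_j)$.

\emph{The excess $Y_j$.} We show that $\sum_j\E(Y_j/r(v_j))^q\le C$. Then $\Theta_2=\sup_jY_j/r(v_j)$ satisfies $\E\Theta_2^q\le C$. There are three cases.

\begin{itemize}
\item Suppose $\lambda_j>2\kappa\nu$. The same then holds for all $i\ge j$. By \eqref{bias},
$$r(v_j)\ge\frac12\int_0^{v_j}\varphi^*\ge\frac{\sigma_j}4,\qquad\text{where }\sigma_j=\sum_{i\ge j}\alpha_i .$$
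As $q\ge2$, Lemma~\ref{lem:exc} gives $\E(Y_j/r(v_j))^q\le C\alpha_j\min(1,\sigma_j^{-2})$. The sum of the $\alpha_j$ over $\{j:\sigma_j\le y\}$ is at most $y$. Grouping the indices by dyadic values of $\sigma_j$, we see that these terms have a bounded sum.

\item Suppose $\lambda_j=2\kappa\nu$ and $\mu(U_j)\ge\nu/2$. Then $r(v_j)\ge\nu/4$ and $(\E Y_j^q)^{1/q}\le C\alpha_j\le C\nu/m$. The term is at most $Cm^{-q}$.

\item Suppose $\lambda_j=2\kappa\nu$ and $\mu(U_j)<\nu/2$. Outside $U_j$, the heaviest unit cube has mass at least $\nu/2$, and each of its $m$ subcubes has mass at most $\alpha_j=2\kappa\nu/m$. So at least $m/(8\kappa)$ of them have mass at least $\nu/(4m)=\alpha_j/A$. Lemma~\ref{lem:exc} gives $(\E Y_j^q)^{1/q}\le Cm^{-2}\sqrt\nu$, whereas $r(v_j)\ge c\sqrt\nu/m$ by \eqref{rlow}. The term is again at most $Cm^{-q}$.
\end{itemize}

\emph{The sequence $\mu_Q\wedge1$.} We claim that
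\begin{equation}\label{Hr}
\nt{[\mu_Q\wedge1]}\le CHr(t).
\end{equation}
Let $\beta_Q=\int_Q\beta$. Then $\mu_Q\le\beta_Q+\kappa\nu/m$ and $\nt{[\beta_Q]}\le r(t)$.

If $\min(m,\nu)\le4\kappa H$, write $\mu_Q\wedge1\le\beta_Q+y_Q$ with $y_Q=\min(\mu_Q,1,\kappa\nu/m)$. The function $[y]$ is bounded by $4\kappa^2H$ and has integral at most $H$. So \eqref{Hr} follows from \eqref{rlow}.

Otherwise, consider the heaviest unit cube. Its subcubes with $\mu_Q<1$ carry a mass at most $H\le\nu/4$, and there are at most $H$ other subcubes. One of them thus has $\mu_Q\ge3\nu/(4H)$. Since $\kappa\nu/m\le\nu/(4H)$, it has $\beta_Q\ge\nu/(2H)\ge1$. Hence $r(v_j)\ge1$, and \eqref{Hr} follows from \eqref{layer}.

Put $\Theta_3=\sup\{H_j:O_j<H_j/8\}$, with $\sup\emptyset=0$. By \eqref{sparse} and \eqref{Hr},
$$\nt{[\mu_Q\wedge1]}\le8w_j(t)+C\Theta_3r(t).$$
Suppose that $O_j<H_j/8$ for some $j$ with $H_j\in[2^l,2^{l+1})$. By monotonicity, the first index $j'$ with $H_{j'}$ in this interval satisfies $O_{j'}<H_{j'}/4$. This has probability at most $\exp(-2^l/16)$. So $\E\Theta_3^q\le C$, and \eqref{target} holds with $\Theta=C(1+\Theta_1+\Theta_2+\Theta_3)$.

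\medskip\noindent\textbf{Setting (V).} The grids are now indexed by $j\in\mathbb N^d$, with $m=2^{j_1+\dots+j_d}$. We apply Lemma~\ref{lem:exc} with $U=\emptyset$, $\alpha=nL/m$ and $A=2L^2$. We have $\nu\ge n/L$, so $\alpha\le L^2\nu/m$. In the heaviest unit cube, at least $m/(2L^2)$ boxes therefore have mass at least $\nu/(2m)\ge\alpha/A$. As in the third case above, $\E(Y_j/r(v_j))^q\le Cm^{-q}$, and this is summable over $j\in\mathbb N^d$.

The same boxes show that $H\ge c\min(m,n)$. The function $[\mu_Q\wedge1]$ is bounded by $\min(m,nL)\le CH$ and has integral $H$. So \eqref{Hr} holds by \eqref{rlow}.

Let $\Theta_3$ be the largest value of $H$ among the grids with $m\le2n$ and $O<H/4$. By \eqref{sparse}, $\E\Theta_3^q\le C\sum_je^{-cm}\le C$. A grid with $m>2n$ refines one with $n<m\le2n$, and the two values of $H$ are both of order $n$. So every grid satisfies $O\ge cH$ or $H\le C\Theta_3$. By \eqref{sparse} and \eqref{Hr}, we obtain \eqref{target}. \hfill$\blacksquare$

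\subsection{Proof of Corollary~\ref{cor:rates}}

Let $\tau=s/(2s+d)$ and $\ell\in[2,\infty)$. Since $f$ is bounded, Rosenthal's inequality gives $\E\|\xi_h\|_\ell\le C(nh^d)^{-1/2}$ when $nh^d\ge1$. By H\"older's inequality,
$$R_h(t)/t\le C\big\{h^st^{-1/\pi}+(nh^d)^{-1/2}t^{-1/\ell}\big\}.$$
Choose $h$ so that the two terms are equal. If this $h$ has $nh^d<1$, their common value exceeds $t^{-1/\ell}$. In that case we let $h\to\infty$ instead and use $\inf_hR_h(t)\le\nt f\le Ct^{1-1/\ell}$. In both cases
$$\inf_hR_h(t)\le C\min\big(1,n^{-\tau}t^{1-1/p_\ell}\big),\qquad\frac1{p_\ell}=\frac{1-2\tau}\pi+\frac{2\tau}\ell .$$
Note that $p_2=p_-$ and that $p_\ell\to p_+$ as $\ell\to\infty$.

Now $\|u\|_p\le\sum_{t\in2^\Z}t^{1/p-1}\nt u$. By \eqref{major} and Minkowski's inequality,
$$\big(\E\|\tilde f-f\|_p^q\big)^{1/q}\le C\sum_{t\in2^\Z}t^{1/p-1}\inf_hR_h(t).$$
If $p_-<p<p_+$, take $\ell=2$ for $t\ge1$, and $\ell$ with $p_\ell>p$ for $t<1$. The sum is at most $Cn^{-\tau}$. If $1<p<p_-$, take $\ell=2$ throughout. The sum is at most $Ct_*^{1/p-1}$, where $t_*=n^{\tau/(1-1/p_-)}=n^{s/(s+d-d/\pi)}$. \hfill$\blacksquare$

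\subsection{Proof of Proposition~\ref{prop:neg}}

Let $\phi$ be a continuous density with compact support. The constants may now depend on $\phi$.

(a) Let $b=n^{-2}$, $M=n^{-1/4}b^{-d}$ and $f=(1-n^{-1/4})\phi+M\phi(\cdot/b)$. Put $\Delta=n^{-1}\sup_B|(N-\mu)(B)|$. By (F2), $\E\Delta\le Cn^{-1/2}$, and by (K), $\|\xi_h\|_\infty\le Ch^{-d}\Delta$. For $h=b/\log n$ the $L^\infty$ risk is therefore $o(M)$. For $h=1/\log n$, Lemma~\ref{lem:disc} gives $\|\xi_h\|_1\le C(\log n)^d\Delta$, so the $L^1$ risk is $o(1)$.

On the event $\{\Delta\le n^{-1/4}\}$, whose probability tends to 1, we have $\|\hat f_h\|_\infty\le C+CA^{-d}M$ for all $h\ge Ab$. Fix $A$ large. Then $\|\hat f_h-f\|_\infty\ge cM$ for all these $h$, when $n$ is large.

For $h\le Ab$, consider the union of the balls of radius $n^{-3/2}$ around the observations. Outside this set, $|\hat f_h|$ has integral $o(1)$ and $f$ has integral $1-o(1)$, uniformly in $h$ and in the sample. So $\|\hat f_h-f\|_1\ge1/2$ for large $n$. Hence
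$$\E\|\hat f_{\hat h}-f\|_1+\E\|\hat f_{\hat h}-f\|_\infty/M\ge c,$$
which proves (a).

(b) The ratio of two $L^\infty$ risks is invariant under dilations, and we shall use finitely many bandwidths. So we may ignore the constraint $h\le1$.

Let $D=n^3$, $\ell_i=(D^i,D^{-i},1,\dots,1)$ and $\phi_i=\phi((\cdot-z_i)/\ell_i)$ for $1\le i\le n$. The centers $z_i$ are chosen so far apart that no box with sides at most $\ell_i$, for any $i$, meets two supports. For a large fixed integer $M$, put
$$f^{(0)}=\frac1n\sum_{i=1}^n\phi_i,\qquad f^{(i)}=\Big(1-\frac Mn\Big)f^{(0)}+\frac Mn\phi_i .$$
Under $f^{(0)}$, the likelihood ratios $L_i$ of the $n$-samples satisfy $\E L_i^2\le e^{M^2}$, and $\E L_iL_j\le1$ for $i\ne j$. So the total variation distance between the law of the sample under $f^{(0)}$ and the average of its laws under the $f^{(i)}$ tends to 0 as $n\to\infty$.

Under $f^{(0)}$, a very large bandwidth has risk at most $C/n$. Under $f^{(i)}$, take $h=\delta\ell_i$ with $\delta=M^{-1/(4d)}$. The component proportional to $\phi_i$ has mass at most $(M+1)/n$. Its bias is at most $(M+1)\|K_\delta*\phi-\phi\|_\infty/n$. By (K) and (F2), its stochastic error has mean at most $C\delta^{-d}\sqrt M/n$.

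The other components are bounded by $C/n$. Two observations from them lie in a common box with sides at most $h$ with probability at most $C/D$, because for $j\ne i$ one of the first two coordinates of $\ell_j/\ell_i$ is at least $D$. So the largest number of these observations in such a box has mean at most $1+Cn^3/D\le C$. By (K), they contribute at most $C\delta^{-d}/n$ to the risk. The oracle risk under $f^{(i)}$ is thus at most $\epsilon_MM/n$, where $\epsilon_M\to0$ as $M\to\infty$.

Suppose that the supremum in (b) is at most $\Gamma$. Since $\|f^{(i)}-f^{(0)}\|_\infty\ge cM/n$, we may test $f^{(0)}$ by rejecting it when $\|\check f-f^{(0)}\|_\infty\ge cM/(2n)$. By Markov's inequality, the sum of the two error probabilities is at most $C\Gamma(1/M+\epsilon_M)$. This sum is at least $1/2$ for large $n$. As $M$ is arbitrary, (b) follows. \hfill$\blacksquare$

\end{document}
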